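\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace,algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\div}{\mathrm{div}}
\newcommand{\fdiv}{\div_{k_1,\ldots,k_m}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FDM}{\textsc{FDM}\xspace}
\newcommand{\SumPairwiseDist}{\textsc{Sum-Pairwise Dist}\xspace}
\newcommand{\SumNNDist}{\textsc{Sum-NN Dist}\xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Short Proofs for Fair Diversity Core-sets via Peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit core-sets for Fair Diversity Maximization, where $k_i$ points must be selected from the $i$th of $m$ groups in a metric space so that the $k=\sum_i k_i$ selected points are as diverse as possible. Mahabadi and Trajanovski (NeurIPS 2023) proved that keeping $O(k_i^2)$ points per group preserves the optimal sum of pairwise distances within a constant factor, and that keeping $O(k^2)$ points per group preserves the optimal sum of nearest-neighbor distances within a factor $O(m\log k)$. We derive stronger forms of both results from one pigeonhole lemma. For the first measure, $2k_i$ points give a factor of $5$, and the analysis is one inequality summed over all pairs. For the second, $k\,k_i$ points give a factor of $6$, which answers their question of whether a constant is possible. We also obtain the factors $9$ and $6$ for their two algorithms as originally stated.
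\end{abstract}

\section{Introduction}

A good summary of a dataset avoids near-duplicates, and it often has to represent several categories in prescribed numbers. \emph{Fair Diversity Maximization} (\FDM) models both requirements. Its input is a point set split into groups $P_1,\ldots,P_m$, with a quota $k_i$ for each group. Among all selections that meet the quotas exactly, it asks for the most diverse one.

\paragraph{Diversity Measures.}
We consider two objectives from the taxonomy of \cite{CH01}. \SumPairwiseDist, or remote-clique, adds up all distances between selected points. \SumNNDist, or remote-pseudoforest, adds up the distance from each selected point to the closest other one.

\paragraph{Core-sets.}
On large inputs one would like to shrink each group separately, without looking at the others, and optimize over what remains. Summaries that allow this are called \emph{composable core-sets} \cite{IMMM14}. Mahabadi and Trajanovski \cite{MT23} constructed them for \FDM under both measures. The purpose of this paper is to give short, self-contained proofs of their two core-set theorems.

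\subsection{Prior Work}
Table~\ref{table:results} compares the bounds of \cite{MT23} with those proved here.

\paragraph{Core-sets for \SumPairwiseDist.}
Ceccarello \emph{et al.}~\cite{CPP20} give nearly lossless core-sets under matroid constraints, of size exponential in the doubling dimension. For general metrics, \cite[Theorems 2.1 and A.1]{MT23} gives size $O(k_i^2)$ and a constant factor. That proof divides the pairs of an optimal solution into short and long ones, and has a case for each kind. Groups with $k_i=1$ need a further construction with its own case analysis.

\paragraph{Core-sets for \SumNNDist.}
Without quotas, Mahabadi and Narayanan \cite{MN23} obtain a constant factor. With quotas, \cite[Theorem 4.1]{MT23} obtains $O(m\log k)$. Its proof develops an approximation algorithm that isolates one group and one distance scale and solves a ball-selection problem, and then simulates this algorithm on the core-set.

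\paragraph{Other work.}
For the minimum pairwise distance, fair core-sets with factor $5$ are known \cite{MMM21,AMMM22}. Ansari \emph{et al.}~\cite{AABMZ26} cite a 2026 paper of Ahmadvand \emph{et al.}\ on composable core-sets for fair diversity maximization. We have not had access to its text, so our comparisons do not cover it and we claim no priority over it.

\begin{table}[htbp]
\caption{Core-set size for group $i$ and approximation factor.}\label{table:results}
\centering
\begin{tabular}{l|ccl|ccl}
\toprule
 & \multicolumn{3}{c|}{\SumPairwiseDist} & \multicolumn{3}{c}{\SumNNDist}\\
 & size & factor & & size & factor & \\
\midrule
Proved in \cite{MT23} & $O(k_i^2)$ & $320$ & & $O(k^2)$ & $O(m\log k)$ & \\
Same algorithms, proved here & $O(k_i^2)$ & $9$ & Thm.~\ref{thm:original} & $O(k^2)$ & $6$ & Cor.~\ref{cor:original}\\
Algorithm~\ref{alg:peel} & $2k_i$ & $5$ & Thm.~\ref{thm:sum} & $k\,k_i$ & $6$ & Thm.~\ref{thm:nn}\\
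\bottomrule
\end{tabular}
\end{table}

\subsection{Our Results}
The following hold in every metric space and for all quotas, including $k_i=1$.
\begin{itemize}
\item Under \SumPairwiseDist, there is a $5$-approximate core-set with at most $2k_i$ points of group $i$ (Theorem~\ref{thm:sum}). The factor $5$ is optimal for deterministic summaries that depend only on the distances inside a group (Appendix~\ref{sec:lower}).
\item Under \SumNNDist, there is a $6$-approximate core-set with at most $k\,k_i$ points of group $i$ (Theorem~\ref{thm:nn}). The existence of a constant-factor core-set was left open in \cite{MT23}.
\item The theorems of \cite{MT23} are stated for specific algorithms. We prove those statements too, with factors $9$ and $6$ (Theorem~\ref{thm:original} and Corollary~\ref{cor:original}).
\item The factors $5$ and $6$ persist when the data is split arbitrarily rather than by group (Appendix~\ref{sec:fully}).
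\end{itemize}

\subsection{Preliminaries}
Let $P$ be a finite set in a metric space, partitioned into groups $P_1,\ldots,P_m$. The points of $P_i$ have \emph{color} $i$. The quotas satisfy $1\le k_i\le |P_i|$ and $k=\sum_i k_i\ge 2$. We write $[k]=\{1,\ldots,k\}$ and $\dist(p,T)=\min_{q\in T}\dist(p,q)$.

\subsubsection{Optimization problem}
\begin{definition}[\FDM]
A \emph{solution} is a list $X=(x_1,\ldots,x_k)$ of distinct points, exactly $k_i$ of which have color $i$ for every $i$. Its diversity under \SumPairwiseDist and \SumNNDist is, respectively,
\[
\div(X)=\sum_{j<\ell}\dist(x_j,x_\ell)
\qquad\text{and}\qquad
\div(X)=\sum_{j}\min_{\ell\ne j}\dist(x_j,x_\ell).
\]
For $S\subseteq P$, the largest diversity of a solution contained in $S$ is denoted by $\fdiv(S)$.
\end{definition}

\subsubsection{Summarization task}
\begin{definition}[Core-set]
Suppose that an algorithm computes a subset $S_i\subseteq P_i$ from $P_i$ and the quotas alone, and let $S=\bigcup_i S_i$. It produces an \emph{$\alpha$-approximate core-set} if $\fdiv(P)\le\alpha\cdot\fdiv(S)$ on every input.
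\end{definition}
This is the notion called a color-abiding composable core-set in \cite{MT23}.

\subsubsection{The GMM algorithm}
The greedy procedure $\mathrm{GMM}(Q,t)$ \cite{Gon85} picks any point of $Q$, and then repeatedly picks a remaining point that is farthest from those already picked. It stops when it has $t$ points or $Q$ is exhausted. We need one standard property.

\begin{observation}\label{obs:gmm}
Let $L=\mathrm{GMM}(Q,t)$ and $q\in Q\setminus L$. Then $L$ consists of $t$ points at pairwise distance at least $\dist(q,L)$.
\end{observation}
\begin{proof}
The point $q$ was a candidate at every step. So $Q$ was not exhausted, and each new point was at least as far from the set of its predecessors as $q$ was, which is at least $\dist(q,L)$.
\end{proof}

\subsection{Overview of the Proofs}
\noindent\textbf{The argument.}
We peel $k_i$ disjoint GMM \emph{layers} off group $i$. There are then enough layers to give every discarded point $o_j$ of an optimal solution a layer of its own, so the replacements of different points can never collide. Let $\delta_j$ be the distance from $o_j$ to its layer. Moving each point to the nearest point of its layer gives a solution $Y$ whose loss is controlled by the $\delta_j$. The layer of $o_j$ is also $\delta_j$-separated, and this gives a second solution $X$ whose diversity pays for the whole loss. We choose $X$ at random for \SumPairwiseDist and greedily for \SumNNDist.

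\paragraph{Origin of the ideas.}
Peeling comes from robust core-sets \cite{AHY08,AAIMV13}. Mahabadi and Vuong \cite{MV26} use it for determinant maximization under partition constraints, with the same pigeonhole step as ours. The \SumNNDist algorithm of \cite{MT23} already peels GMM layers. Comparing a rounded optimum with a well-separated solution is standard \cite{IMMM14,MN23,MT23}. Choosing between two far-apart alternatives appears in \cite{MN23} and in \cite[Appendix A]{MT23}, and is related to the matching argument of \cite{HRT97}. Our greedy choice of $X$ adapts the blocking argument for the minimum pairwise distance \cite{MMM21}, and our bound on $Y$ in Section~\ref{sec:nn} is the usual tree-doubling argument applied to stars. What we add is the combination: each discarded point is charged to its own layer at its own scale, so pairs, colors and scales need not be classified.

\section{Core-set for \FDM under \SumPairwiseDist}\label{sec:sum}

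\subsection{Algorithm Description}
Algorithm~\ref{alg:peel} is stated for a general layer size $t$, since Section~\ref{sec:nn} uses it as well. For \SumPairwiseDist we take $t=2$. Each round then extracts an arbitrary remaining point and the remaining point farthest from it. The output has at most $t\,k_i$ points and takes $O(t\,k_i|P_i|)$ time to compute.

\begin{algorithm}[htbp]
\caption{Core-set Construction by Peeling}\label{alg:peel}
\textbf{Input} a group $P_i$, its quota $k_i$, and a layer size $t$\\
\textbf{Output} a summary $S_i\subseteq P_i$
\begin{algorithmic}[1]
\STATE $S_i\leftarrow\emptyset$
\FOR{$k_i$ rounds}
\STATE add the layer $\mathrm{GMM}(P_i\setminus S_i,\,t)$ to $S_i$
\ENDFOR
\STATE \textbf{return} $S_i$
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm Analysis}

\begin{lemma}\label{lem:layers}
For every solution $O=(o_1,\ldots,o_k)$ in $P$ there are disjoint sets $T_1,\ldots,T_k\subseteq S$ such that, for each $j$, the points of $T_j$ have the color of $o_j$, and either $T_j=\{o_j\}$ or $T_j$ consists of $t$ points at pairwise distance at least $\dist(o_j,T_j)$.
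\end{lemma}
\begin{proof}
If $o_j\in S$, let $T_j=\{o_j\}$. Now fix a color $i$, and suppose that $u$ points of $O$ lie in $P_i\setminus S_i$. At most $k_i-u$ points of $O$ lie in $S_i$, so at least $u$ of the $k_i$ layers contain no point of $O$. Give each of the $u$ points a different such layer. These points were left over in every round, so Observation~\ref{obs:gmm} applies.
\end{proof}

Any choice of one point from each $T_j$ is therefore a solution in $S$. In the proofs of Theorems~\ref{thm:sum} and~\ref{thm:nn}, we take $O$ to be optimal, let $y_j$ be a point of $T_j$ nearest to $o_j$, and write
\[
Y=(y_1,\ldots,y_k),\qquad \delta_j=\dist(o_j,y_j)=\dist(o_j,T_j).
\]

\begin{theorem}\label{thm:sum}
Under \SumPairwiseDist, Algorithm~\ref{alg:peel} with $t=2$ produces a $5$-approximate core-set with $|S_i|\le 2k_i$.
\end{theorem}
\begin{proof}
Form a solution $X$ by drawing each $x_j$ uniformly and independently from $T_j$. For every fixed point $z$ we have $\delta_j\le 2\,\E\,\dist(x_j,z)$. Indeed, either $\delta_j=0$, or $T_j=\{a,b\}$ and $\delta_j\le\dist(a,b)\le\dist(a,z)+\dist(b,z)$. By independence, for all $j\ne\ell$,
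\[
\dist(o_j,o_\ell)\;\le\;\dist(y_j,y_\ell)+\delta_j+\delta_\ell\;\le\;\dist(y_j,y_\ell)+4\,\E\,\dist(x_j,x_\ell).
\]
Summing over pairs gives $\div(O)\le\div(Y)+4\,\E\,\div(X)\le 5\,\fdiv(S)$.
\end{proof}

\subsection{The Original Construction}
Theorem~\ref{thm:sum} already improves both the size and the factor in \cite{MT23}. For completeness, we show that the same inequality also handles the construction used there (Algorithm 2, and Algorithm 5 when $k_i=1$ is allowed). That construction computes the seeds $G_i=\mathrm{GMM}(P_i,\max\{k_i,2\})$ and splits $P_i$ into cells by nearest seed. It keeps the seeds and $k_i$ points of each cell, or the whole cell if it has fewer.

\begin{theorem}\label{thm:original}
Under \SumPairwiseDist, this construction produces a $9$-approximate core-set with $|S_i|=O(k_i^2)$.
\end{theorem}
\begin{proof}
The size bound is immediate. Let $r_i=\max_{p\in P_i}\dist(p,G_i)$. Cells of color $i$ have diameter at most $2r_i$, and distinct seeds of color $i$ are at least $r_i$ apart by Observation~\ref{obs:gmm}. An optimal solution $O$ has at most $k_i$ points in any such cell, so we can move each $o_j$ within its cell to obtain distinct kept points $y_j$. This is a solution $Y$ in $S$. Form a second solution $X$ by filling the positions of color $i$ with seeds drawn uniformly without replacement from $G_i$, independently for different colors.

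Let $j\ne\ell$, and let $o_j$ have color $i$. We claim that $r_i\le 2\,\E\,\dist(x_j,x_\ell)$. This is clear if $r_i=0$ or if $o_\ell$ also has color $i$. Otherwise $|G_i|\ge2$, and $x_j$ is uniform on $G_i$ and independent of $x_\ell$. The claim then follows by averaging $r_i\le\dist(a,x_\ell)+\dist(b,x_\ell)$ over distinct $a,b\in G_i$.

Thus $\dist(o_j,y_j)\le 2r_i\le 4\,\E\,\dist(x_j,x_\ell)$, and by symmetry the last quantity also bounds $\dist(o_\ell,y_\ell)$. Hence $\dist(o_j,o_\ell)\le\dist(y_j,y_\ell)+8\,\E\,\dist(x_j,x_\ell)$. Summing over pairs gives $\div(O)\le 9\,\fdiv(S)$.
\end{proof}

\section{Core-set for \FDM under \SumNNDist}\label{sec:nn}
In this section $\div$ denotes \SumNNDist. The only change to the algorithm is the layer size.

\begin{theorem}\label{thm:nn}
Under \SumNNDist, Algorithm~\ref{alg:peel} with any $t\ge k$ produces a $6$-approximate core-set. For $t=k$ we have $|S_i|\le k\,k_i$.
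\end{theorem}
\begin{proof}
Take $O$, $T_j$, $Y$ and $\delta_j$ as in Lemma~\ref{lem:layers} and the paragraph following it.

\paragraph{The solution $X$.}
Renumber so that $\delta_1\le\cdots\le\delta_k$. For $j=1,\ldots,k$, choose $x_j\in T_j$ at distance at least $\delta_j/2$ from each of $x_1,\ldots,x_{j-1}$. If $\delta_j=0$, any point will do. Otherwise $T_j$ has at least $k$ points at pairwise distance at least $\delta_j$, and each of the $j-1<k$ earlier points rules out at most one of them. By the ordering, $\dist(x_j,x_\ell)\ge\max\{\delta_j,\delta_\ell\}/2$ for all $j\ne\ell$. Therefore
\begin{equation}\label{eq:X}
\sum_j\delta_j\le 2\,\div(X).
\end{equation}

\paragraph{The solution $Y$.}
Join each $j\in[k]$ to an index $\ell\ne j$ minimizing $\dist(y_j,y_\ell)$, by an edge of that length. This graph has no isolated vertex and has total length at most $\div(Y)$. As long as some edge has both endpoints of degree at least two, delete one such edge. In the end every edge touches a leaf and still no vertex is isolated. So the components are stars, each with at least two vertices.

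Consider a star with vertex set $C$ and center $c$, and let $\sigma$ permute $C$ in a single cycle. Since $\sigma(j)\ne j$, the triangle inequality through $y_c$ gives
\[
\sum_{j\in C}\min_{\ell\ne j}\dist(o_j,o_\ell)
\le\sum_{j\in C}\dist(o_j,o_{\sigma(j)})
\le 2\sum_{j\in C}\dist(o_j,y_c)
\le 2\sum_{j\in C}\delta_j+2\sum_{j\in C}\dist(y_j,y_c).
\]
The last sum is the length of the star. Adding over all stars and using \eqref{eq:X},
\[
\div(O)\le 2\sum_j\delta_j+2\,\div(Y)\le 4\,\div(X)+2\,\div(Y)\le 6\,\fdiv(S).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:original}
Algorithm 4 of \cite{MT23}, which peels $k$ GMM layers of size $k+1$ from each group, produces a $6$-approximate core-set under \SumNNDist with $|S_i|=O(k^2)$.
\end{corollary}
\begin{proof}
Its first $k_i$ rounds are Algorithm~\ref{alg:peel} with $t=k+1$, and keeping more points cannot decrease $\fdiv(S)$.
\end{proof}

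\section{Conclusion}
Giving each discarded point of an optimal solution its own GMM layer yields short proofs of both core-set results of \cite{MT23}, with smaller summaries and better factors. For \SumNNDist, our arguments leave a gap between the factors $5$ and $6$. They also do not decide whether a constant factor is possible with substantially fewer than $k\,k_i$ points per group.

\appendix

\section{Optimality of the Factor in Theorem~\ref{thm:sum}}\label{sec:lower}

\begin{observation}
Consider a deterministic core-set algorithm that sees only the quotas and the distances within its own group, and whose output size is bounded in terms of the quotas. Under either measure, its approximation factor is at least $5$.
\end{observation}
\begin{proof}
Let $m=2$ and $k_1=k_2=1$. Let each group consist of $n$ points at pairwise distance $2$, with $n$ so large that the algorithm discards some $o_1\in P_1$ and some $o_2\in P_2$. Its outputs $S_1,S_2$ must be nonempty. Put an edge of length $2$ between any two points of the same group, put an edge of length $1$ between every point of $S_1$ and every point of $S_2$, and take the shortest-path metric. Distances within a group remain $2$, so the outputs are still $S_1$ and $S_2$. Every solution in $S$ is a pair at distance $1$, whereas $\dist(o_1,o_2)=2+1+2=5$.
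\end{proof}

\section{Arbitrary Partitions of the Data}\label{sec:fully}
Suppose that $P$ is split into disjoint parts $P^{(1)},\ldots,P^{(N)}$, each of which may contain any colors and must be summarized on its own.

\begin{corollary}
There are composable core-sets with at most $2k$ points per part and factor $5$ under \SumPairwiseDist, and with at most $k^2$ points per part and factor $6$ under \SumNNDist.
\end{corollary}
\begin{proof}
Run Algorithm~\ref{alg:peel} for $k_i$ rounds on each set $P^{(h)}\cap P_i$, with $t=2$ or $t=k$, and let $S$ be the union of the outputs. Each part keeps at most $\sum_i t\,k_i=tk$ points. A solution has at most $k_i$ points in $P^{(h)}\cap P_i$, so the proof of Lemma~\ref{lem:layers} applies with this set in place of $P_i$. The proofs of Theorems~\ref{thm:sum} and~\ref{thm:nn} use no other property of $S$.
\end{proof}

\end{document}
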